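\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\bp}{b_{\mathbf p}}

\begin{document}

\begin{frontmatter}
\title{A termwise proof of the maximum entropy property\\
of discrete compound Poisson measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson, Kontoyiannis and Madiman showed that a log-concave compound
Poisson distribution has the largest entropy among the compounds of
ultra-log-concave distributions with a given mean. Their proof uses a
semigroup, and a shorter one by Yu uses two theorems on the convex order.
We give a self-contained proof that needs neither. The entropy of the
compound Poisson law and the cross-entropy of its competitor are written
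as series indexed by the summands, and the two series are compared term
by term. The argument gives the stronger, relative entropy form of the
theorem, makes no separate assumption on the compounding distribution,
and also applies to compound binomial measures.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Several limit laws of probability theory are also solutions of entropy
maximization problems. The Gaussian is the classical example. On the
integers, Shepp and Olkin \cite{SO} identified the binomial as the
maximizer among sums of $n$ independent Bernoulli variables with a given
mean. Harremo\"es \cite{Har} treated the Poisson limit, and Johnson
\cite{Joh} showed that the Poisson is the maximizer among all
ultra-log-concave laws with a given mean. Johnson, Kontoyiannis and
Madiman \cite{JKM} extended these results to compound distributions,
under log-concavity assumptions. They interpolate along a semigroup,
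prove that a score function is monotone, and use moment estimates to
justify differentiating the cross-entropy.

The simplest earlier proof we know of is due to Yu \cite{Yu09}, who also
removed the assumptions on the compounding distribution. It combines
three results:
\begin{itemize}
\item[(A)] an ultra-log-concave law lies below the Poisson law with the
same mean in the convex order (Whitt \cite{Whi}, after Karlin and
Novikoff \cite{KN});
\item[(B)] the convex order is preserved by compounding
\cite[Theorem~3.A.13]{SS};
\item[(C)] a law lying below a log-concave law in the convex order has no
larger entropy \cite[Lemma~1]{Yu09}.
\end{itemize}
Most of the work is contained in (A) and (B). The proofs of (A) in
\cite{Yu10,MM} first show that the difference of the mass functions
changes sign exactly twice, by excluding the other cases. They then
either sum this difference twice \cite{Yu10} or subtract a secant from the
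test function \cite{MM}. The recent compound binomial bound of Daly
\cite{Dal} also passes through (B) and (C).

The proof below replaces this chain by one comparison of series. Each
summand of a random sum adds some amount to the cross-entropy, and later
summands add more. Compared with a Poisson number of summands, an
ultra-log-concave number is more likely to include the early summands and
less likely to include the late ones. Since the expected number of
summands is the same, the Poisson total is the larger. No ordering of the
compound laws is established, no sign changes are counted, and only first
differences appear.

The gain is one of economy, and we claim no new principle. The reduction
to cross-entropy is that of \cite{Joh,JKM,Yu09}. The monotonicity of the
increments is the computation behind the textbook proof of (B), as
recalled in \cite{BJ}. Comparing tails that cross once is the idea of the
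cut criterion of Karlin and Novikoff \cite{KN} and Ohlin \cite{Ohl}. Our
contribution is to combine these directly into a complete argument of
about a page.

Section~2 states the results. Section~3 proves the compound Poisson
theorem and Section~4 its binomial counterpart. Section~5 records some
by-products.

\section{Maximum Entropy Results}

Write $\Zp=\{0,1,\ldots\}$ and $\Nat=\{1,2,\ldots\}$. For distributions
$P,R$ on $\Zp$, the entropy and relative entropy are
$$
H(P)=-\sum_x P(x)\log P(x),\qquad
D(P\|R)=\sum_x P(x)\log\frac{P(x)}{R(x)}\;\geq\;0 .
$$
The Poisson mass function with mean $\lambda>0$ is denoted by
$\Pi_\lambda$.

\begin{definition}
A nonnegative sequence $u$ on $\Zp$ is {\em log-concave} if its support
is an interval of integers and $u(x)^2\geq u(x-1)u(x+1)$ for all
$x\geq1$. A distribution $P$ is {\em ultra-log-concave} if
$P/\Pi_\lambda$ is log-concave, a condition that does not depend on
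$\lambda$.
\end{definition}

\begin{definition}
Given a distribution $Q$ on $\Nat$, let $X,X_1,X_2,\ldots$ be independent
with law $Q$, and put $S_0=0$ and $S_k=X_1+\cdots+X_k$. The
{\em compound distribution} $C_QP$ is the law of $S_N$, where $N\sim P$
is independent of these variables.
\end{definition}

The main theorem of \cite{JKM} is Theorem~2.4 there, strengthened in
Theorem~3.8. Both are contained in the following statement, in which, as
in \cite{Yu09}, $Q$ is not required to be log-concave.

\begin{theorem}\label{thm:poi}
Suppose that $\pi=C_Q\Pi_\lambda$ is log-concave. Then every
ultra-log-concave $P$ with mean $\lambda$ satisfies
\begin{equation}\label{eq:main}
H(C_QP)+D(C_QP\|\pi)\;\leq\;H(\pi)\;<\;\infty .
\end{equation}
Since $\Pi_\lambda$ is itself ultra-log-concave, it follows that
$$
H(C_Q\Pi_\lambda)=\max\big\{H(C_QP):\ P\text{ ultra-log-concave with mean }
\lambda\big\}.
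$$
\end{theorem}

For $\mathbf p\in[0,1]^n$, let $\bp$ be the law of a sum of independent
Bernoulli variables with parameters $p_1,\ldots,p_n$. The second result
is \cite[Theorem~2.5]{JKM}, again without the conditions on $Q$.

\begin{theorem}\label{thm:bin}
Let $0<\lambda\leq n$ and $R={\rm Bin}(n,\lambda/n)$, and suppose that
$\pi=C_QR$ is log-concave. Then \eqref{eq:main} holds with $P=\bp$
whenever $p_1+\cdots+p_n=\lambda$. In particular, $H(C_Q\bp)$ is
maximized by taking all the $p_i$ equal.
\end{theorem}

\section{Maximum Entropy of the Compound Poisson Distribution}

We use three immediate consequences of the concavity of $\log u$ on the
support of a log-concave sequence $u$.
\begin{itemize}
\item[$(i)$] The set $\{x:u(x)>1\}$ is an interval.
\item[$(ii)$] For fixed $x\geq0$, the ratio $u(s)/u(s+x)$ is
nondecreasing in $s$, as long as $s$ and $s+x$ lie in the support.
\item[$(iii)$] If $u$ is a distribution, it decays at least
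geometrically, so $H(u)<\infty$.
\end{itemize}

\begin{lemma}\label{lem:tails}
Let $N\sim P$ and $Z\sim R$ take values in $\Zp$ and have the same finite
mean. Suppose that $I=\{j:P(j)>R(j)\}$ is an interval. Then there is an
$m\geq0$ such that
$$
d_k:=\Pr\{N>k\}-\Pr\{Z>k\}
$$
is nonnegative for $k<m$ and nonpositive for $k\geq m$.
\end{lemma}

\begin{proof}
Equality of the means gives $\sum_{k\geq0}d_k=0$. If no $d_k$ is
negative, they all vanish and we take $m=0$. Otherwise let $m$ be the
first index with $d_m<0$. Since $P(j)-R(j)=d_{j-1}-d_j$, where
$d_{-1}=0$, we have $m\in I$. From $m$ onwards, $d_k$ decreases for as
long as $k$ remains in $I$. Once $k$ has left $I$, the sum
$d_k=\sum_{j>k}[P(j)-R(j)]$ has no positive term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poi}]
The support of $\pi$ is an unbounded interval containing $0$, so $\pi$ is
positive on $\Zp$. Let $N\sim P$ and $Z\sim\Pi_\lambda$, and put
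$g(k)=E[-\log\pi(S_k)]\geq0$. Conditioning on the number of summands
gives
\begin{equation}\label{eq:cross}
Eg(N)=H(C_QP)+D(C_QP\|\pi),\qquad Eg(Z)=H(\pi).
\end{equation}
By $(iii)$ the second quantity is finite, and hence so is every $g(k)$.
We must show that $Eg(N)\leq Eg(Z)$.

The increments
\begin{equation}\label{eq:incr}
a_k:=g(k+1)-g(k)=E\left[\log\frac{\pi(S_k)}{\pi(S_k+X)}\right]
\end{equation}
are nondecreasing in $k$, by $(ii)$ and because $S_k\leq S_{k+1}$.

By $(i)$ applied to $P/\Pi_\lambda$, Lemma~\ref{lem:tails} provides an
index $m$. For $y\in\Zp$, telescoping gives
$g(y)=g(0)+a_my+\sum_{k<y}(a_k-a_m)$. Both $Y=N$ and $Y=Z$ have mean
$\lambda$, so in either case
\begin{equation}\label{eq:series}
Eg(Y)=g(0)+a_m\lambda+\sum_{k\geq0}(a_k-a_m)\Pr\{Y>k\}.
\end{equation}
The exchange of sum and expectation is valid because only the first $m$
terms can be negative.

For $k<m$ we have $a_k-a_m\leq0$ and $\Pr\{N>k\}\geq\Pr\{Z>k\}$. For
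$k\geq m$ both inequalities are reversed. Thus each term of
\eqref{eq:series} for $Y=N$ is at most the corresponding term for $Y=Z$.
\end{proof}

\section{Maximum Entropy of the Compound Binomial Distribution}

The one additional ingredient is Newton's inequalities
\cite[Theorem~51]{HLP}, which were used for the same purpose in
\cite{Yu10}. They state that if $e_k$ is the $k$th elementary symmetric
polynomial in $t_1,\ldots,t_n\geq0$, then $v_k=e_k/\binom nk$ satisfies
$v_k^2\geq v_{k-1}v_{k+1}$ for $0<k<n$.

\begin{proof}[Proof of Theorem~\ref{thm:bin}]
If $\lambda=n$ then $\bp=R$, and the claim follows from $(iii)$. So
assume $\lambda<n$, in which case $R$ is positive on $\{0,\ldots,n\}$.

When all $p_i<1$, we have $\bp(k)=e_k\prod_i(1-p_i)$ with
$t_i=p_i/(1-p_i)$. Hence $\bp(k)/\binom nk$ satisfies Newton's
inequalities, and by continuity it does so for every $\mathbf p$. The
support of $\bp$ is an interval, so $\bp/R$ is log-concave on
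$\{0,\ldots,n\}$. By $(i)$, Lemma~\ref{lem:tails} applies to $N\sim\bp$
and $Z\sim R$. Its proof gives an index $m<n$, because $d_k=0$ for
$k\geq n$.

Define $g(k)$ as before, for $0\leq k\leq n$. Then \eqref{eq:cross} holds
with $P=\bp$, and these $g(k)$ are finite by $(iii)$. The sums
$S_0,\ldots,S_n$ lie in the support of $\pi$ almost surely, so $(ii)$ and
\eqref{eq:incr} give $a_0\leq\cdots\leq a_{n-1}$. Finally,
\eqref{eq:series} holds with the sum restricted to $k<n$, and the same
termwise comparison gives $Eg(N)\leq Eg(Z)$.
\end{proof}

\section{Extensions and Conclusions}

Subtracting the two instances of \eqref{eq:series} gives the exact size
of the entropy deficit in Theorem~\ref{thm:poi}:
$$
H(\pi)-H(C_QP)=D(C_QP\|\pi)+\sum_{k\geq0}|a_k-a_m|\,|d_k| .
$$
In particular, the maximizer is unique. Equality of the entropies forces
$C_QP=C_Q\Pi_\lambda$. Compounding composes probability generating
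functions, and that of $Q$ maps $[0,1]$ onto itself, so $P=\Pi_\lambda$.

The proof also shows how little of the hypotheses is used.
Ultra-log-concavity enters only through the fact that $P$ exceeds
$\Pi_\lambda$ on an interval. Once $\pi$ is known to be positive with
finite entropy, its log-concavity serves only to make the $a_k$
nondecreasing. By \eqref{eq:incr}, it is enough for this that
$\log\pi(s)-\sum_xQ(x)\log\pi(s+x)$ be nondecreasing in $s$, which is the
weaker condition noted in \cite[Section~3]{JKM}.

\begin{thebibliography}{99}

\bibitem{BJ} J.~B\'erard and N.~Juillet, A coupling proof of convex
ordering for compound distributions, arXiv:1910.07218.

\bibitem{Dal} F.~Daly, The binomial distribution maximises entropy among
sums of negatively related indicators with fixed mean and support,
arXiv:2610.26543.

\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood and G.~P\'olya,
{\em Inequalities}, 2nd ed., Cambridge University Press, 1952.

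\bibitem{Har} P.~Harremo\"es, Binomial and Poisson distributions as
maximum entropy distributions, {\em IEEE Trans. Inform. Theory} 47 (2001)
2039--2041.

\bibitem{Joh} O.~Johnson, Log-concavity and the maximum entropy property
of the Poisson distribution, {\em Stochastic Process. Appl.} 117 (2007)
791--802.

\bibitem{JKM} O.~Johnson, I.~Kontoyiannis and M.~Madiman, Log-concavity,
ultra-log-concavity, and a maximum entropy property of discrete compound
Poisson measures, {\em Discrete Appl. Math.} 161 (2013) 1232--1250;
arXiv:0912.0581.

\bibitem{KN} S.~Karlin and A.~Novikoff, Generalized convex inequalities,
{\em Pacific J. Math.} 13 (1963) 1251--1279.

\bibitem{MM} A.~Marsiglietti and J.~Melbourne, Concentration inequalities
for log-concave sequences, arXiv:2205.08293.

\bibitem{Ohl} J.~Ohlin, On a class of measures of dispersion with
application to optimal reinsurance, {\em ASTIN Bull.} 5 (1969) 249--266.

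\bibitem{SS} M.~Shaked and J.~G. Shanthikumar, {\em Stochastic Orders},
Springer, 2007.

\bibitem{SO} L.~A. Shepp and I.~Olkin, Entropy of the sum of independent
Bernoulli random variables and of the multinomial distribution, in
{\em Contributions to Probability}, Academic Press, 1981, 201--206.

\bibitem{Whi} W.~Whitt, Uniform conditional variability ordering of
probability distributions, {\em J. Appl. Probab.} 22 (1985) 619--633.

\bibitem{Yu09} Y.~Yu, On the entropy of compound distributions on
nonnegative integers, {\em IEEE Trans. Inform. Theory} 55 (2009)
3645--3650.

\bibitem{Yu10} Y.~Yu, Relative log-concavity and a pair of triangle
inequalities, {\em Bernoulli} 16 (2010) 459--470.

\end{thebibliography}

\end{document}
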